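\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,booktabs,array}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\title[Seven balls in four dimensions]{Seven balls in four dimensions, without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C17; Secondary 52A20}
\keywords{Borsuk's problem, Gr\"unbaum's covering problem, covering by balls, circumball}

\begin{document}
\begin{abstract}
Arman, Bondarenko, Prymak and Radchenko showed that seven balls of
diameter less than $0.9999$ suffice to cover any set of diameter one in
four-dimensional Euclidean space. Their argument rests on a machine
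verification over $23\,494$ parameter boxes. We give a proof that can be
checked by hand. For small circumradius, two contact points of the
circumball determine the centres. For large circumradius we use three,
and place the centres so that the shape of the contact triangle drops
out. Convexity then reduces the problem to inequalities at the vertices
of five explicit quadrilaterals.
\end{abstract}

\maketitle

\section{Introduction}

Denote by $b_n$ the \emph{Borsuk number} of the Euclidean space $\E^n$,
that is, the least $m$ such that each set of diameter one in $\E^n$ splits
into $m$ parts of smaller diameter. Denote by $g_n$ the least $m$ such
that each such set lies in a union of $m$ balls of diameter less than one,
a variant of a quantity considered by Gr\"unbaum~\cite{Grunbaum}. Then
$n+1\le b_n\le g_n$. Borsuk's question~\cite{Borsuk} whether $b_n=n+1$ has
a negative answer for large $n$~\cite{KK}, and $g_n>n+1$ already for
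$n=5$~\cite{ABPR5}.

In dimension four, Lassak~\cite{Lassak} obtained $b_4\le9$, and Tolmachev
and Voronov~\cite{TV} obtained $b_4\le8$ with computer assistance. Arman,
Bondarenko, Prymak and Radchenko~\cite{ABPR} then proved the following.

\begin{theorem}\label{thm:main}
If $K\subset\E^4$ has diameter one, then $K$ is contained in a union of
seven balls of a common diameter strictly less than $0.9999$.
Consequently, $b_4\le g_4\le7$.
\end{theorem}

The proof in~\cite{ABPR} distinguishes three ranges of the circumradius.
In the middle range it subdivides a four-parameter family of bodies into
$23\,494$ boxes, and a program examines $792$ linear systems for each box.
Tolmachev~\cite{Tolmachev} has since proved $b_4\le6$, also by computer,
and reports an independent announcement of that bound by Chalmers.
Tolmachev's parts are cells of power diagrams, so they do not give a
covering by balls.

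Here we prove Theorem~\ref{thm:main} without a computer. The proof has two
cases. It does involve arithmetic, but all the data are printed below,
most of them in Table~\ref{tab:data}.

\subsection{Outline of the proof}
Let $r$ be the squared radius of the \emph{circumball} of $K$, the least
closed ball containing $K$. Points of $K$ on its boundary are
\emph{contact points}. The two cases are
\[
\begin{array}{c@{\qquad}l}
r\le\tfrac{69}{196} & \text{two contact points and one fixed pattern of centres},\\[6pt]
r\ge\tfrac{69}{196} & \text{three contact points and five patterns of centres}.
\end{array}
\]

In the second case the contact points form an acute triangle. We place
three centres along the inner normals of its sides, at a small height, and
the other four in the plane orthogonal to the triangle. Each side can then
be treated on its own, and the worst case is a side of length one. This
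removes the two parameters describing the shape of the triangle. It also
turns the covering problem into a condition on a single quadrilateral.

Several ingredients come from earlier work. Intersecting an enclosing ball
with the unit ball about a contact point goes back to
Lassak~\cite{Lassak}. From~\cite{ABPR} we take the use of a contact
triangle of squared circumradius at least $5r/6$, and the idea of
linearizing the ball conditions (cf.~\cite{ES}) and testing a convex
function at vertices. A pattern with three centres in one plane and four
in the orthogonal plane is used there for small $r$. We obtain the
triangle differently, by an averaging in the spirit of Maurey's empirical
method; see~\cite{ABMT,Tinarrage} for related approximate Carath\'eodory
theorems. No lemma from these papers is assumed.

Section~\ref{sec:contacts} selects the contact points, and
Section~\ref{sec:two} settles the first case. Sections~\ref{sec:three}
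and~\ref{sec:condition} reduce the second case to a test at the vertices of
a quadrilateral. Section~\ref{sec:final} carries out the test.

\subsection{Notation}
We may assume that $K$ is compact and that its circumball is centred at
the origin. Since $r\ge\tfrac14$, we can put
\[
\Lambda=\min\Bigl\{9.5,\ \frac1{4r-1}\Bigr\},
\]
where $1/0=\infty$. The value $r=\tfrac{69}{196}$ corresponds to
$\Lambda=2.45$.

\emph{From now on $K$ is dilated by the factor $2\sqrt\Lambda$.} Thus
$\diam K=2\sqrt\Lambda$ and $\norm p^2\le\Lambda+1$ on $K$. If
$\Lambda<9.5$, the squared circumradius is exactly $\Lambda+1$.

Let $B_c$ be the closed ball with centre $c$ and squared radius
$0.9998\Lambda$. As $0.9998<0.9999^2$, it is enough to cover $K$ by seven
balls $B_c$. Call $c$ \emph{admissible} if $\norm c^2\le1-\Lambda/5000$.
For a point $p$, define $f=f(p)$ by
\begin{equation}\label{eq:f}
\norm p^2=\Lambda-1+2f,
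\end{equation}
so that $f\le1$ on $K$. Expanding squared distances gives
\begin{align}
\ip pc&<f &&\text{if $c$ is admissible and $p\notin B_c$},\label{eq:miss}\\
-\ip pP&\le\Lambda-f &&\text{if $\Lambda<9.5$, $p\in K$ and $P$ is a contact point}.
\label{eq:contact}
\end{align}

\section{Contact points of the circumball}\label{sec:contacts}

Part (a) of the first lemma is the classical argument of Jung~\cite{Jung}.

\begin{lemma}\label{lem:contacts}
Let $\Lambda<9.5$.
\begin{enumerate}
\item[(a)] We have $\Lambda\ge\tfrac53$, and two contact points satisfy
$\ip{P_1}{P_2}\le-(\Lambda+1)/4$.
\item[(b)] If $\Lambda\le\tfrac52$, then some three contact points form an
acute triangle whose plane lies at a distance $C$ from the origin, where
\begin{equation}\label{eq:range}
1-\frac\Lambda3\le C^2\le\frac{\Lambda+1}6.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The origin is in the convex hull of the contact points, since otherwise a
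small translation would let the ball shrink. By Carath\'eodory's theorem,
$\sum_{i=1}^5\lambda_ip_i=0$ for some contact points $p_i$, not necessarily
distinct, and weights $\lambda_i\ge0$ with sum one. For each $i$,
\[
2(\Lambda+1)=\sum_j\lambda_j\norm{p_i-p_j}^2\le4\Lambda(1-\lambda_i),
\qquad\text{so}\qquad\lambda_i\le\frac{\Lambda-1}{2\Lambda}.
\]
Some weight, say $\lambda_1$, is at least $\tfrac15$, and hence
$\Lambda\ge\tfrac53$. Also
\begin{equation}\label{eq:row}
\sum_{j\ne i}\lambda_j\ip{p_i}{p_j}=-\lambda_i(\Lambda+1).
\end{equation}
Taking $i=1$ gives an index $j$ with
$\ip{p_1}{p_j}\le-\frac{\lambda_1}{1-\lambda_1}(\Lambda+1)\le-\frac{\Lambda+1}4$.
This proves (a).

If $\Lambda\le\tfrac52$, all weights are at most $\tfrac3{10}$. Put
$s_m=\sum_i\lambda_i^m$. Summing over ordered triples of distinct indices,
we have $\sum\lambda_i\lambda_j\lambda_k=1-3s_2+2s_3>0$ and,
by~\eqref{eq:row},
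\begin{align*}
\sum\lambda_i\lambda_j\lambda_k\ip{p_i}{p_j}
&=\sum_i\lambda_i(1-2\lambda_i)\sum_{j\ne i}\lambda_j\ip{p_i}{p_j}\\
&=-(\Lambda+1)(s_2-2s_3).
\end{align*}
Moreover,
\[
4(s_2-2s_3)-(1-3s_2+2s_3)
=\frac1{25}\sum_{i=1}^5(5\lambda_i-1)^2(3-10\lambda_i)\ge0.
\]
So the weighted mean of $\ip{p_i}{p_j}$ is at most $-(\Lambda+1)/4$. By
symmetry, some triple $P_1,P_2,P_3$ has three mutual inner products with
sum at most $-3(\Lambda+1)/4$, that is,
\[
\norm{P_1+P_2+P_3}^2\le\tfrac32(\Lambda+1).
\]
The squared sides of this triangle add up to at least
$\tfrac{15}2(\Lambda+1)>8\Lambda$, and each is at most $4\Lambda$. Hence
the triangle is acute. Its centroid has squared norm at most
$(\Lambda+1)/6$, which gives the upper bound on $C^2$. Its squared
circumradius is $\tau=\Lambda+1-C^2$, and its largest angle lies in
$[\pi/3,\pi/2)$. Therefore $3\tau\le4\Lambda$, which is the lower bound.
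\end{proof}

Both cases of the proof will use a planar remark.

\begin{lemma}\label{lem:plane}
Let $\alpha,\beta>0$, $0\le\alpha y\le\beta x$ and $\alpha x+\beta y\le d$.
Then
\[
x^2+y^2\le x'^2+\frac{(d-\alpha x')^2}{\beta^2}\qquad\text{for every }x'\ge x.
\]
\end{lemma}
\begin{proof}
The right side is the squared norm of the point with abscissa $x'$ on the
line $\alpha x+\beta y=d$. Let $(x_0,y_0)$ be the point of this line
nearest to the origin, so that $\alpha y_0=\beta x_0$. If $x\le x_0$, then
$y\le y_0$ and the claim follows. If $x>x_0$, the claim holds for $x'=x$,
and the right side increases for $x'\ge x_0$.
\end{proof}

\section{Small circumradius}\label{sec:two}

\begin{proposition}\label{prop:two}
If $\Lambda\ge2.45$, then seven balls $B_c$ cover $K$.
\end{proposition}
\begin{proof}
If $\Lambda<9.5$, take $P_1,P_2$ from Lemma~\ref{lem:contacts}(a) and choose
coordinates in which
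\[
-P_{1,2}=\sqrt{\Lambda+1}\,(\cos\psi,\pm\sin\psi,0,0),\qquad0\le\psi\le\pi/2.
\]
That lemma and the diameter bound give $\psi_0\le\psi\le\psi_1$, where the
acute angles $\psi_0,\psi_1$ are defined by $\cos^2\psi_0=\tfrac38$ and
$\tan\psi_1=\sqrt\Lambda$. If $\Lambda=9.5$, any coordinates will do. Take
the seven centres
\[
\frac{(1,0,0,0)}{1.001},\qquad\frac{(-1.11,\pm1,0,0)}{1.5},\qquad
\frac{(-0.11,0,\pm1,\pm1)}{1.42}.
\]
Their squared norms are below $0.9981$, so they are admissible.

Suppose that $p=(x,y,z,w)\in K$ is uncovered. By symmetry we may take
$y\ge0$. Then~\eqref{eq:miss} gives
\[
x<1.001f,\qquad y<1.5f+1.11x,\qquad|z|+|w|<1.42f+0.11x.
\]
In particular $f>0$, and
\begin{equation}\label{eq:G}
\Lambda-1+2f\le G(x,y):=x^2+y^2+(1.42f+0.11x)^2.
\end{equation}
The point $(x,y)$ lies in the triangle with vertices
\[
V=(-\tfrac{50}{37}f,0),\qquad(1.001f,0),\qquad(1.001f,2.61111f).
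\]
At these vertices the convex function $G$ is less than $3.45f^2$, $3.35f^2$
and $10.2f^2$, respectively. Hence $\Lambda-1+2f<10.2f^2$, which forces
$\Lambda<9.2$ and $f>0.4$. So the contact points are available,
and~\eqref{eq:contact} yields
\[
s\cos(\vartheta-\psi)\le b:=\frac{\Lambda-f}{\sqrt{\Lambda+1}},
\]
where $(x,y)=s(\cos\vartheta,\sin\vartheta)$ with $0\le\vartheta\le\pi$.

First let $\vartheta\le\psi$. Then $\vartheta\le\psi_1$ and
$s\cos(\psi_1-\vartheta)\le b$, that is, $y\le\sqrt\Lambda\,x$ and
$x+\sqrt\Lambda\,y\le\Lambda-f$. Lemma~\ref{lem:plane} with $x'=1.001f$
turns~\eqref{eq:G} into
\[
\Lambda-1+2f\le3.35f^2+\frac{(\Lambda-2.001f)^2}\Lambda.
\]
This gives the contradiction
\[
0\le\Bigl(3.35+\frac{2.001^2}\Lambda\Bigr)f^2-6.002f+1<(5f-1)(f-1)\le0.
\]

Now let $\vartheta\ge\psi$. Then $\vartheta\ge\psi_0$ and
$\ip{(x,y)}e\le b$, where $e=(\cos\psi_0,\sin\psi_0)$. The line
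$y=1.5f+1.11x$ passes through $V$ and meets the line $\ip{(x,y)}e=b$ at
\[
W\approx(0.67118b-0.79593f,\ 0.74501b+0.61652f).
\]
Our inequalities place $(x,y)$ in the convex hull of $0$, $V$, $W$ and
$be$. At $0$ and $V$ we have $G<3.45f^2\le\Lambda-1+2f$. At the other two
points,
\begin{align*}
G(W)&\le1.011b^2+0.047bf+2.79f^2\le1.041b^2+2.81f^2,\\
G(be)&\le1.005b^2+0.192bf+2.02f^2\le1.041b^2+2.81f^2.
\end{align*}
Finally, the function
\[
1.041\frac{(\Lambda-f)^2}{\Lambda+1}+2.81f^2-(\Lambda-1+2f)
\]
is jointly convex on the rectangle $0.4\le f\le1$, $2.45\le\Lambda\le9.5$.
It is less than $-0.005$ at the corner $f=1$, $\Lambda=2.45$, and less than
$-0.5$ at the other corners. Thus $G(x,y)<\Lambda-1+2f$, contrary
to~\eqref{eq:G}.
\end{proof}

\section{A two-parameter family}\label{sec:three}

For the rest of the argument, let $\tfrac53\le\Lambda\le2.45$. Take the
triangle of Lemma~\ref{lem:contacts}(b) and put $S=\sqrt{1-C^2}$.
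By~\eqref{eq:range},
\begin{equation}\label{eq:S}
0.425\le S^2\le\Lambda/3.
\end{equation}
Choose coordinates in $\E^2\oplus\E\oplus\E$ so that
\[
P_i=(P_i',C,0),\qquad\norm{P_i'}^2=\tau=\Lambda+S^2.
\]
Let $A_1,A_2,A_3$ be the angles of the triangle. As it is acute, the
vectors $-P_1',-P_2',-P_3'$ divide $\E^2$ into three sectors with angles
$2A_1,2A_2,2A_3$. Let $n_i$ be the unit vector bisecting the sector with
angle $2A_i$.

Let $\Pi$ be a convex quadrilateral in the $(z,w)$-plane, symmetric under
$w\mapsto-w$ and with the origin in its interior. We call $\Pi$
\emph{wide} if each of its side lines has squared distance at least
$1.0005$ from the origin. Write these lines as $\ip{(z,w)}{a_j}=1$. For a
wide $\Pi$, we use the seven admissible centres
\begin{equation}\label{eq:centres}
\frac{(n_i,\tfrac14,0)}{1.0311}\quad(1\le i\le3),\qquad(0,a_j)\quad(1\le j\le4).
\end{equation}
Put
\[
X(z)=1.0311-\frac z4,\qquad L(x,z)=1+Sx-Cz.
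\]
The conclusion of the next lemma involves the triangle only through
$\Lambda$ and $C$.

\begin{lemma}\label{lem:reduce}
If the balls $B_c$ with centres~\eqref{eq:centres} do not cover $K$, then
there are $f\in(0,1]$, $(z,w)\in\Pi$, $x\le X(z)$ and $y$ such that
\begin{gather}
f^2(x^2+y^2+z^2+w^2)=\Lambda-1+2f,\label{eq:norm}\\
0\le Sy\le\sqrt\Lambda\,x,\qquad
L(x,z)+\sqrt\Lambda\,y\le\Lambda/f.\label{eq:wedge}
\end{gather}
If $f<1$, the last inequality is an equality.
\end{lemma}
\begin{proof}
Let $p=(u,z,w)\in K$ be uncovered. The vector $u$ lies between some $n_i$
and an adjacent $-P_j'$, at an angle $\vartheta\le A_i$ from $n_i$. Put
$x=\norm u\cos\vartheta$ and $y=\norm u\sin\vartheta$.

Define the acute angle $A$ by $\sqrt\tau\sin A=\sqrt\Lambda$, so that
$\sqrt\tau\cos A=S$. The side $2\sqrt\tau\sin A_i$ is at most
$2\sqrt\Lambda$, and hence $\vartheta\le A_i\le A$. It follows that
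$0\le Sy\le\sqrt\Lambda\,x$ and
\[
-\ip u{P_j'}=\sqrt\tau\,\norm u\cos(A_i-\vartheta)
\ge\sqrt\tau\,\norm u\cos(A-\vartheta)=Sx+\sqrt\Lambda\,y.
\]
By~\eqref{eq:contact}, the point $p$ therefore satisfies
\[
f(p)\le1,\qquad Sx+\sqrt\Lambda\,y-Cz\le\Lambda-f(p).
\]

All seven balls contain the origin, so $p\ne0$ and $tp$ is uncovered for
every $t\ge1$. Replace $p$ by the largest such multiple that satisfies the
two displayed inequalities. One of them is now an equality.
By~\eqref{eq:miss}, we have $x+z/4<1.0311f$ and $\ip{(z,w)}{a_j}<f$ for
all $j$. Since $\Pi$ is bounded, the latter inequalities force $f>0$.
Dividing $x,y,z,w$ by $f$ and recalling~\eqref{eq:f} completes the proof.
\end{proof}

\section{A sufficient covering condition}\label{sec:condition}

Define the continuous increasing function
\[
\Psi_\Lambda(L)=
\begin{cases}
1+2L-L^2/\Lambda,&L\le\Lambda,\\[2pt]
(\Lambda-1)L^2/\Lambda^2+2L/\Lambda,&L\ge\Lambda.
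\end{cases}
\]
For $\xi=(x,z,w)\in\E^3$ write $L=L(x,z)$, and call $\xi$ \emph{good} if
$\norm\xi^2<\Psi_\Lambda(L)$. The \emph{lift} of $(z,w)$ is the point
$(X(z),z,w)$.

\subsection{Good points}

\begin{proposition}[Sufficient covering condition]\label{prop:condition}
Let $\Pi$ be wide. Suppose that for every $(z,w)\in\partial\Pi$ the lift of
$(z,w)$ is good, and so is every point $(x,z,w)$ with $0\le x\le X(z)$ and
$L\ge\Lambda$. Then the balls $B_c$ with centres~\eqref{eq:centres} cover
$K$.
\end{proposition}
\begin{proof}
Otherwise take $f,x,y,z,w$ from Lemma~\ref{lem:reduce}. Choose $w'\ge|w|$
with $(z,w')\in\partial\Pi$. Let $x'$ be the largest number with
$x'\le X(z)$ and $L(x',z)\le\Lambda/f$, so that $x'\ge x\ge0$. Put
$\xi=(x',z,w')$ and $L=L(x',z)$. Either $x'=X(z)$ or
$L=\Lambda/f\ge\Lambda$, so $\xi$ is good.

Put $N=\norm\xi^2+L^2/\Lambda$ and
\[
Q(t)=t^2\norm\xi^2+\frac{(\Lambda-tL)^2}\Lambda-(\Lambda-1+2t)
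=Nt^2-2(L+1)t+1.
\]
By~\eqref{eq:norm}, \eqref{eq:wedge} and Lemma~\ref{lem:plane}, we have
$Q(f)\ge0$. Let $t_1=1$ if $L\le\Lambda$, and $t_1=\Lambda/L$ otherwise.
Then $f\le t_1\le1$ and
\[
Q(t_1)=t_1^2\bigl(\norm\xi^2-\Psi_\Lambda(L)\bigr)<0.
\]
So $t_1$ lies strictly between the roots of $Q$, and $f$ does not exceed the
smaller root. The roots have product $1/N$, and hence $Nt_1<1/f$. Since
$f<1$, the last inequality of~\eqref{eq:wedge} is an equality. Therefore
\begin{equation}\label{eq:low}
Nt_1<\frac1f=\frac{L(x,z)+\sqrt\Lambda\,y}\Lambda\le\frac L\Lambda+\frac{x'}S.
\end{equation}

On the other hand, $N\ge x'^2+1+L^2/\Lambda$ because $\Pi$ is wide. If
$L\le\Lambda$, completing squares and using~\eqref{eq:S} gives
\[
Nt_1-\frac L\Lambda-\frac{x'}S\ge1-\frac1{4S^2}-\frac1{4\Lambda}>0.
\]
If $L>\Lambda$, then
\[
Nt_1-\frac L\Lambda\ge\frac\Lambda Lx'^2+\frac L\Lambda(\Lambda-1)
\ge2x'\sqrt{\Lambda-1}\ge\frac{x'}S.
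\]
Both conclusions contradict~\eqref{eq:low}.
\end{proof}

\subsection{Reduction to vertices}

\begin{lemma}\label{lem:vertices}
The hypothesis of Proposition~\ref{prop:condition} holds for a wide $\Pi$
with the following properties.
\begin{enumerate}
\item[(i)] The lifts of the vertices of $\Pi$ are good.
\item[(ii)] If the lift of a vertex $(z,w)$ has $L\ge\Lambda$, then
$z^2+w^2+Cz<2$.
\item[(iii)] If $L$ takes values $L_0<\Lambda<L_1$ at the ends of a lifted
side, then this lifted side has length at least
$1+L_0/\Lambda+(L_1-\Lambda)/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
The gradient of $L$ is a unit vector, and $\Psi_\Lambda''\le\tfrac12$ on
either side of $\Lambda$. So $g(\xi)=\norm\xi^2-\Psi_\Lambda(L)$ is convex
on each of the half-spaces $L\le\Lambda$ and $L\ge\Lambda$. We also have
\begin{equation}\label{eq:m}
\Psi_\Lambda(L)=1+L+|L-\Lambda|\,m(L),
\end{equation}
where $m(L)=L/\Lambda$ for $L\le\Lambda$, and
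\[
m(L)=1+\frac{\Lambda-1}{\Lambda^2}(L-\Lambda)\le1+\frac{L-\Lambda}4
\qquad\text{for }L\ge\Lambda.
\]

Consider a lifted side $[\xi_0,\xi_1]$ as in (iii), of length $l$. Put
$\Delta=L_1-L_0\le l$, and let $\xi=(1-t)\xi_0+t\xi_1$ be its point with
$L=\Lambda$. Then $\Lambda-L_0=t\Delta$ and $L_1-\Lambda=(1-t)\Delta$. Write
$h(\xi)=\norm\xi^2-1-L$. By (i), \eqref{eq:m} and (iii),
\begin{align*}
g(\xi)=h(\xi)&=(1-t)h(\xi_0)+th(\xi_1)-t(1-t)l^2\\
&<t(1-t)\bigl(\Delta(m(L_0)+m(L_1))-l^2\bigr)\le0.
\end{align*}
So these crossing points are good. By convexity on the two half-spaces,
the whole lift of $\partial\Pi$ is good.

Next we claim that
\begin{equation}\label{eq:star}
z^2+w^2+Cz<2
\end{equation}
at every $(z,w)\in\partial\Pi$ whose lift has $L\ge\Lambda$. By (ii) and
convexity, it suffices to check this when the lift $(x,z,w)$ has
$L=\Lambda$. Goodness then reads $z^2+w^2+Cz<2+x(S-x)$, so we need only
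$x\ge S$. If $z<0$, then $x>1$. If $z\ge0$, then
$Sx\ge\Lambda-1\ge\Lambda/3\ge S^2$. The claim follows.

Fix such a point $(z,w)$, and let $x_0$ be the least $x\ge0$ with
$L(x,z)\ge\Lambda$. As a function of $x$, $g$ is convex on $[x_0,X(z)]$ and
negative at the right end. If $x_0\le S$, then at $x_0$ we have
$\norm\xi^2<1+L\le\Psi_\Lambda(L)$ by~\eqref{eq:star} and~\eqref{eq:m}. If
$x_0>S$, then $L(x_0,z)=\Lambda$ and the right derivative of $g$ at $x_0$
is $2x_0-2S>0$, so $g$ is increasing. In both cases $g<0$ on the whole
interval.
\end{proof}

\section{Five quadrilaterals and the main theorem}\label{sec:final}

Table~\ref{tab:data} lists five rectangles
$[\Lambda_1,\Lambda_2]\times[c_1,c_2]$ of parameters $(\Lambda,C^2)$. They
cover the region given by $\tfrac53\le\Lambda\le2.45$
and~\eqref{eq:range}. To each rectangle the table assigns a quadrilateral
$\Pi$, namely the convex hull of the listed vertices. The first two are
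trapezoids and the others are kites; see Figure~\ref{fig:quad}. Vertex
coordinates are exact.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{@{}ccccccccc@{}}
\toprule
&$[\Lambda_1,\Lambda_2]$&$[c_1,c_2]$&$(z,w)$&$\ell$&$\norm\xi^2$&$\Psi$&$d^2$&$M$\\
\midrule
1&$[\tfrac53,2]$&$[\tfrac13,\tfrac12]$&$(1.001,\pm0.8)$&0.8443&2.2518&2.2608&1.0016&\\
&&&$(-1.001,\pm1.252)$&2.6138&4.2114&4.3217&&1.992\\
\midrule
2&$[2,2.15]$&$[0.28,0.525]$&$(1.001,\pm0.825)$&0.8128&2.2924&2.2952&1.0007&\\
&&&$(-1.001,\pm1.213)$&2.6084&4.1153&4.1190&&1.944\\
\midrule
3&$[2.15,2.3]$&$[0.45,0.55]$&$(1.216,0)$&0.5859&2.0074&2.0121&1.0014&\\
&&&$(0.26,\pm1.385)$&1.4552&2.9192&2.9254&&\\
&&&$(-1.785,0)$&3.2930&5.3688&5.5283&&1.989\\
\midrule
4&$[2.3,2.45]$&$[0.45,0.575]$&$(1.205,0)$&0.5620&1.9848&1.9866&1.0008&\\
&&&$(0.263,\pm1.403)$&1.4299&2.9695&2.9708&&\\
&&&$(-1.75,0)$&3.2630&5.2193&5.2356&&1.889\\
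\midrule
5&$[2.15,2.45]$&$[0.18,0.45]$&$(1.275,0)$&0.6729&2.1331&2.1351&1.0005&\\
&&&$(0.155,\pm1.419)$&1.6319&3.0224&3.0251&&\\
&&&$(-1.58,0)$&2.9617&4.5302&4.5366&&1.827\\
\bottomrule
\end{tabular}
\medskip
\caption{The five quadrilaterals. The columns $\ell$, $\Psi$ and $d^2$ are
rounded down, and $\norm\xi^2$ and $M$ are rounded up.}
\label{tab:data}
\end{table}

The remaining columns are computed as follows, with $\xi=(X(z),z,w)$.
\begin{itemize}
\item $\ell$ is the smaller of the values of
$1+X(z)\sqrt{1-c}-z\sqrt c$ at $c=c_1$ and $c=c_2$.
\item $\Psi$ is $\Psi_{\Lambda_1}(\ell)$ if $z>0$, and
$\Psi_{\Lambda_2}(\ell)$ if $z<0$.
\item $d^2$ is the least squared distance from the origin to a side line
of $\Pi$. For the line through $(z,w)$ and $(z',w')$, the squared distance
is $(zw'-z'w)^2/((z-z')^2+(w-w')^2)$.
\item $M=z^2+w^2+z\sqrt{c_1}$ for vertices with $z<0$.
\end{itemize}

\begin{figure}[ht]
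\centering
\begin{tikzpicture}[scale=1.15,>=stealth]
\begin{scope}
\filldraw[fill=gray!15] (.825,1.001)--(1.213,-1.001)--(-1.213,-1.001)--(-.825,1.001)--cycle;
\draw[dashed] (0,0) circle[radius=1];
\draw[->] (-1.6,0)--(1.7,0) node[right] {$w$};
\draw[->] (0,-1.9)--(0,1.5) node[above] {$z$};
\foreach \a/\b in {0/.999,0/-.999,.981/.19,-.981/.19}
\fill (\a,\b) circle[radius=.045];
\end{scope}
\begin{scope}[xshift=4.8cm]
\filldraw[fill=gray!15] (0,1.205)--(1.403,.263)--(0,-1.75)--(-1.403,.263)--cycle;
\draw[dashed] (0,0) circle[radius=1];
\draw[->] (-1.6,0)--(1.7,0) node[right] {$w$};
\draw[->] (0,-1.9)--(0,1.5) node[above] {$z$};
\foreach \a/\b in {.557/.83,-.557/.83,.82/-.571,-.82/-.571}
\fill (\a,\b) circle[radius=.045];
\end{scope}
\end{tikzpicture}
\caption{Quadrilaterals 2 and 4, with the unit circle and the four
centres $a_j$.}
\label{fig:quad}
\end{figure}

\begin{proposition}\label{prop:three}
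If $\tfrac53\le\Lambda\le2.45$, then seven balls $B_c$ cover $K$.
\end{proposition}
\begin{proof}
Choose a rectangle containing $(\Lambda,C^2)$ and take its quadrilateral
$\Pi$. The column $d^2$ shows that $\Pi$ is wide. We check the three
conditions of Lemma~\ref{lem:vertices}.

At a lifted vertex, $L$ is a decreasing function of $C^2$ if $z>0$, and a
concave function of $C^2$ if $z<0$. Hence $L\ge\ell$. For fixed $\ell$, the
value $\Psi_\Lambda(\ell)$ increases with $\Lambda$ when $\Lambda\ge\ell$.
It decreases when $\tfrac53\le\Lambda\le\ell\le4$, since there its
derivative is $\ell(\ell(2-\Lambda)-2\Lambda)/\Lambda^3<0$. In the table,
$\ell<\Lambda_1$ if $z>0$, and $\Lambda_2<\ell<4$ if $z<0$. So
$\Psi_\Lambda(L)$ is at least the entry $\Psi$, which exceeds the entry
$\norm\xi^2$ in all thirteen lines. This is (i).

Lifted vertices with $z<0$ have $L\ge\ell>\Lambda$. Those with $z>0$ have
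$L<\Lambda$. Indeed, for the trapezoids $C>\tfrac12$, so
$L<1+0.79-0.5=1.29$, and for the kites $L<1+X(z)<2$. Thus (ii) follows from
$M<2$.

Condition (iii) concerns only the sides along which $z$ changes sign. At
the end with $z<0$ we use $L_1\le1+\sqrt{X(z)^2+z^2}$. For the trapezoids,
$L_0<1.29$, $L_1<2.63$ and $\Lambda\ge\tfrac53$. The required length is
then less than $2.02$, while the lifted sides are longer than $2.06$. For
the kites, $L_0<2$, $L_1<3.32$ and $\Lambda\ge2.15$. The required length is
less than $2.23$, while the lifted sides are longer than $2.28$.

Proposition~\ref{prop:condition} now gives the cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize $K$ as in the introduction. By Lemma~\ref{lem:contacts}(a) and
the definition of $\Lambda$, we have $\tfrac53\le\Lambda\le9.5$.
Propositions~\ref{prop:two} and~\ref{prop:three} together cover this
interval, so $K$ lies in seven balls of squared radius $0.9998\Lambda$.
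After undoing the dilation, these balls have diameter
$\sqrt{0.9998}<0.9999$. Their intersections with the original set also
show that $b_4\le7$.
\end{proof}

\end{document}
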